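\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Ber}{Ber}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\let\le\leqslant
\let\ge\geqslant
\let\eps\varepsilon

\title{A short proof of stability for edge-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ind(k,\ell)$ be the largest limiting probability that $k$ random vertices of a large graph span exactly $\ell$ edges. Grebennikov and Kwan gave a computer-assisted proof that $\ind(k,\ell)<0.33$ when $k$ is large, $2\le\ell\le\frac12\binom k2$ and $\ell\ne k-1$. We give a short proof by hand, with the better constant $0.31$. The only anticoncentration result we quote is the Erd\H{o}s--Littlewood--Offord theorem. In an appendix we refine the argument to obtain the bound $2/e^2+o(1)$ for every fixed $\ell\ge2$, as they conjectured.
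\end{abstract}

\maketitle

\section{Introduction}

Let $\ind(n,k,\ell)$ be the maximum, over all $n$-vertex graphs, of the probability that a uniformly random set of $k$ vertices spans exactly $\ell$ edges. By averaging over induced subgraphs, this quantity cannot increase with $n$. Its limit
\[
\ind(k,\ell)=\inf_{n\ge k}\ind(n,k,\ell)
\]
is the \emph{edge-inducibility}, introduced by Alon, Hefetz, Krivelevich, and Tyomkyn~\cite{AHKT}. The values $\ell=0$ and $\ell=\binom k2$ are trivial, and by taking complements we need only consider $1\le\ell\le\frac12\binom k2$.

It was conjectured in~\cite{AHKT} that $\ind(k,\ell)\le1/e+o(1)$ throughout this range, as $k\to\infty$. Kwan, Sudakov, and Tran~\cite{KST} proved this when $\ell/k$ is large. The remaining cases were settled by Fox and Sauermann~\cite{FS}, and independently by Martinsson, Mousset, Noever, and Truji\'c~\cite{MMNT}.

The constant $1/e$ is attained asymptotically at $\ell=1$ and $\ell=k-1$. Following a result of Ueltzen~\cite{U} on the inducibility of individual graphs, Grebennikov and Kwan~\cite[Theorem~1.1]{GK} showed that $\ind(k,\ell)<0.33$ for all other $\ell$, once $k$ is large. The purpose of this paper is to give a simpler proof of their theorem, in the following slightly stronger form. Let
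\[
\gamma=\sqrt{\frac{6}{\pi e^3}}=0.3083\ldots.
\]

\begin{theorem}\label{main}
For every $\eps>0$, the following holds for all sufficiently large $k$. If $2\le\ell\le\frac12\binom k2$ and $\ell\ne k-1$, then
\[
\ind(k,\ell)\le\gamma+\eps.
\]
\end{theorem}

The proof in~\cite{GK} has separate arguments for four ranges of $\ell$. Among its inputs are the solution of the quadratic Littlewood--Offord problem by Kwan and Sauermann~\cite{KS}, a transference lemma of Jain, Kwan, Mubayi, and Tran~\cite{JKMT}, and concentration and anticoncentration inequalities on a slice of the hypercube. For bounded $\ell$ it ends with a computer check of $1653$ polynomials. Our proof needs none of these.

\subsection{The optimal constant}
Grebennikov and Kwan also proved that $\ind(k,\ell)\le2/e^2+o(1)$ when $60\le\ell\le\frac12\binom k2$ and $\ell\ne k-1$ \cite[Theorem~1.5]{GK}, and they conjectured that $60$ can be lowered to $2$. One further calculation, which is not needed for Theorem~\ref{main}, supplies the missing cases.

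\begin{theorem}\label{optimal}
For every fixed $\ell\ge2$, we have $\ind(k,\ell)\le2/e^2+o(1)$ as $k\to\infty$.
\end{theorem}

Together with their result, this shows that $\gamma$ can be replaced in Theorem~\ref{main} by the best possible constant $2/e^2$.

\subsection{Proof ideas}
The main new step is the one that replaces the computer search. Let the vertices of a graph arrive at independent random times. For a set $K$ spanning $\ell$ edges, with no isolated vertices, we compare two events: that the edges present \emph{at time $t$} are exactly those of $K$, and that this happens \emph{at some time}. Events of the second kind are disjoint for different $K$, so it is enough to bound the ratio of the two probabilities. Since an edge has only two vertices, the rate at which an unwanted edge appears grows at most linearly in time. Since $\ell\ge2$, the set $K$ has at least three vertices. For small $t$, these two facts bound the ratio by roughly $\gamma$.

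This is a continuous-time relative of Lubell's chain argument~\cite{L}. Exposing vertices one at a time is also central to~\cite{FKS,MMNT}, and the comparison with an exponential law that we use (Lemma~\ref{race}) is a standard technique in reliability theory~\cite{BM}.

The rest of the proof follows the plan of~\cite{GK}: take a host graph with $O(k)$ vertices, find a bounded vertex cover, and apply an antichain bound to the vertices of high degree. As observed in~\cite{GK}, a simple inequality from~\cite{FKS} then deals with $\ell$ near $k-1$. We shorten this part by making one qualitative reduction for all $\ell$ at once, using the pair-swapping idea of~\cite{KST} and the decoupling idea of Costello, Tao, and Vu~\cite{CTV}.

\subsection*{Organisation of the paper}
Section~\ref{sec:poly} contains three known facts about polynomials. In Section~\ref{sec:reduction} we reduce to a problem on boundedly many vertices, with $\ell$ near a multiple of $k$. Positive multiples are treated in Section~\ref{sec:multiple}. Section~\ref{sec:zero} treats $\ell$ near zero and finishes the proof of Theorem~\ref{main}. We make some final remarks in Section~\ref{sec:concluding}, and prove Theorem~\ref{optimal} in Appendix~\ref{sec:optimal}.

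\subsection*{Notation}
We write $e(A)$ for the number of edges spanned by a vertex set $A$. In a graph $G$, we put $G(uv)=1$ if $uv$ is an edge, and $G(uv)=0$ otherwise. A \emph{$p$-random} subset contains each element independently with probability $p$. Asymptotic notation refers to $k\to\infty$, and ``bounded'' means bounded independently of $k$.

\section{Polynomials on the Boolean hypercube}\label{sec:poly}

We start with the Erd\H{o}s--Littlewood--Offord theorem.

\begin{theorem}[Erd\H{o}s~\cite{E}]\label{ELO}
Let $f$ be a real affine function with at least $m\ge1$ nonzero linear coefficients, and let $x$ be a uniformly random zero-one vector. Then $\PP[f(x)=\ell]\le m^{-1/2}$ for every $\ell$.
\end{theorem}

The next lemma is a weak form of known quadratic analogues~\cite{CTV,KS,RV}. We prove it by decoupling, as in~\cite{CTV}.

\begin{lemma}\label{quadratic}
Let $m$ be a positive integer, and let $x,y\in\{0,1\}^{m^4}$ be independent and uniform. Let $f(x,y)$ be a multilinear quadratic polynomial in which every monomial $x_iy_i$ has a nonzero coefficient. Then $\PP[f(x,y)=\ell]\le2m^{-1/4}$ for every $\ell$.
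\end{lemma}

\begin{proof}
Let $y'$ be an independent copy of $y$. By Cauchy--Schwarz, $\PP[f(x,y)=\ell]^2\le\PP[f(x,y)=f(x,y')]$. The difference $f(x,y)-f(x,y')$ is affine in $x$. The coefficient of $x_i$ is $L_i(y-y')$, where $L_i$ is a linear form whose $i$-th coefficient is nonzero.

Divide the indices into $m$ blocks of size $m^3$. A generic linear combination of the forms in one block has at least $m^3$ nonzero coefficients. Conditioning on $y'$ and using Theorem~\ref{ELO}, we see that all the forms in this block vanish at $y-y'$ with probability at most $m^{-3/2}$. So, except with probability at most $m^{-1/2}$, at least $m$ of the numbers $L_i(y-y')$ are nonzero. Applying Theorem~\ref{ELO} to $x$ now gives $\PP[f(x,y)=f(x,y')]\le2m^{-1/2}$.
\end{proof}

\begin{lemma}[{Fox--Kwan--Sauermann~\cite[Proposition~1.9]{FKS}}]\label{three-quarters}
Let $f$ be a multilinear polynomial of degree at most two with $f(0)\ne0$. If $\xi$ has independent $\Ber(p)$ entries and $p\le1/2$, then $\PP[f(\xi)=0]\le3/4$.
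\end{lemma}

\begin{proof}
Generate $\xi$ by first setting each variable to zero with probability $1-2p$, and then choosing the others uniformly. After the first stage the polynomial is still nonzero. Choose one of its monomials of largest degree, and reveal all variables outside this monomial. What remains is a nonzero multilinear polynomial in at most two uniform variables, so it is nonzero with probability at least $1/4$.
\end{proof}

\section{Reduction to boundedly many vertices}\label{sec:reduction}

Throughout this section $R\ge2$ is a fixed integer and $p=1/R$. We consider a graph $G$ on a set $V$ of $Rk$ vertices, and a uniformly random $k$-subset $X\subseteq V$. Say that a pair of vertices is \emph{split} if exactly one of them lies in $X$. We use two immediate properties of $X$.
\begin{enumerate}
\item[(i)] If $Z\subseteq V$ has bounded size, then $X\cap Z$ is within total variation distance $o(1)$ of a $p$-random subset of $Z$.
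\item[(ii)] Fix some disjoint pairs. Reveal which are split, select some of the split pairs, and reveal $X$ outside the selected pairs. Conditionally, $X$ picks one vertex from each selected pair, uniformly and independently.
\end{enumerate}

\begin{proposition}\label{reduction}
Fix $\eps>0$, and consider a sequence of triples $(k,\ell,G)$ with $k\to\infty$, $1\le\ell\le\frac12\binom k2$ and $\PP[e(X)=\ell]\ge\eps$. Let $a$ be an integer nearest to $\ell/k$. Then, along a subsequence, there are a set $U\subseteq V$ of bounded size and sets $N_1,\dots,N_q\subseteq U$, with $q\ge1$, such that a $p$-random subset $A\subseteq U$ satisfies
\begin{equation}\label{eq:target}
|A\cap N_1|=\dots=|A\cap N_q|=a\qquad\text{and}\qquad e(A)+a(k-|A|)=\ell
\end{equation}
with probability at least $\PP[e(X)=\ell]-o(1)$.
\end{proposition}

\begin{proof}
Call a set of four vertices \emph{balanced} if its three perfect matchings contain equally many edges of $G$.

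\textbf{Step 1: there are few disjoint unbalanced sets.} Choose $m$ with $2m^{-1/4}\le\eps/3$, and then $M$ with $\PP[\Bin(M,4p^2(1-p)^2)<m^4]\le\eps/3$. Suppose that $G$ has $M$ disjoint unbalanced sets. We can label them $\{u_i,u_i',v_i,v_i'\}$ so that
\begin{equation}\label{eq:unbalanced}
G(u_iv_i)+G(u_i'v_i')-G(u_iv_i')-G(u_i'v_i)\ne0.
\end{equation}
By (i), with probability at least $1-\eps/3-o(1)$ there are $m^4$ indices $i$ for which both $\{u_i,u_i'\}$ and $\{v_i,v_i'\}$ are split. Select these pairs and condition as in (ii). Then $e(X)$ is a multilinear quadratic polynomial in the indicators $x_i$ of $u_i\in X$ and $y_i$ of $v_i\in X$, and the coefficient of $x_iy_i$ is the left side of~\eqref{eq:unbalanced}. By Lemma~\ref{quadratic}, $\PP[e(X)=\ell]\le2\eps/3+o(1)$, which is false for large $k$. So, by deleting a maximal family of disjoint unbalanced sets, we lose at most $4M$ vertices and obtain a graph in which all four-vertex sets are balanced.

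\textbf{Step 2: there is a bounded vertex cover.} This graph has at least six vertices, so it or its complement has an independent set $\{x,y,z\}$. Let $H$ be one that does; all four-vertex sets are balanced in $H$. For every other vertex $v$, the set $\{v,x,y,z\}$ shows that $H(vx)=H(vy)=H(vz)$. Call this value $\varphi(v)$. For two such vertices $u,v$, the set $\{u,v,x,y\}$ shows that $H(uv)=\varphi(u)+\varphi(v)$. Hence at most one vertex has $\varphi(v)=1$, and after deleting it $H$ has no edges.

We have found a set $U$ of size at most $4M+1$ such that $V\setminus U$ is a clique or an independent set in $G$. A clique would force $e(X)\ge\binom{k-|U|}2>\ell$ for large $k$, so $V\setminus U$ is independent.

\textbf{Step 3: only $X\cap U$ matters.} Partition $V\setminus U$ into at most $2^{|U|}$ classes according to neighbourhoods. Pass to a subsequence on which the number of classes is constant, and the size of each class is bounded or tends to infinity. Move the bounded classes into $U$. Let $V_1,\dots,V_q$ be the remaining classes, and let $N_j\subseteq U$ be the neighbourhood of the vertices in $V_j$. With $A=X\cap U$, we have
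\begin{equation}\label{eq:linear}
e(X)=e(A)+\sum_{j=1}^q|A\cap N_j|\cdot|X\cap V_j|.
\end{equation}
Fix $i\ne j$ and arbitrary positive integers $m',M'$. Take $M'$ disjoint pairs, each with one vertex in $V_i$ and one in $V_j$. Select all the split pairs and condition as in (ii), which in particular reveals $A$. Then $e(X)$ is an affine function of the remaining choices, with all linear coefficients equal to $|A\cap N_i|-|A\cap N_j|$. By (i) and Theorem~\ref{ELO},
\[
\PP\big[e(X)=\ell\text{ and }|A\cap N_i|\ne|A\cap N_j|\big]\le\PP[\Bin(M',2p(1-p))<m']+(m')^{-1/2}+o(1).
\]
Taking $m'$ and then $M'$ large shows that the left side is $o(1)$.

Finally, suppose that $e(X)=\ell$ and that all the numbers $|A\cap N_j|$ have a common value $a'\le|U|$. Then~\eqref{eq:linear} reads $\ell=e(A)+a'(k-|A|)=a'k+O(1)$, so $a'=a$ for large $k$, and~\eqref{eq:target} holds. By (i), we may replace $X\cap U$ by a $p$-random subset of $U$ at a cost of $o(1)$.
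\end{proof}

\section{\texorpdfstring{$\ell$ is near a positive multiple of $k$}{l is near a positive multiple of k}}\label{sec:multiple}

From now on we work with an arbitrary graph on a finite set $U$. Give its vertices independent arrival times, each exponential with mean one, and let $U_t$ be the set of vertices that have arrived by time $t$. Thus $U_t$ is a $(1-e^{-t})$-random subset of $U$.

For a random time $T\in(0,\infty]$ whose survival function $S(s)=\PP[T>s]$ is smooth and positive, the \emph{hazard rate} is $\lambda=-S'/S$. Define
\[
c(x)=\frac{x^xe^{-x}}{\Gamma(x+1)},\qquad\text{so that}\qquad c(1)=\frac1e,\quad c(3/2)=\gamma,\quad c(2)=\frac2{e^2}.
\]
We use the following lemma with $d=1$ in this section, and with $d=2$ in the next.

\begin{lemma}\label{race}
Let $d,r$ be positive integers, and let $\tau$ be the last arrival time in a set $K$ of at least $r$ vertices. Let $T$ be independent of the arrival times in $K$, with a hazard rate $\lambda$ such that $\lambda(s)/s^{d-1}$ is non-increasing. Then, for every $t>0$,
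\[
\PP[\tau\le t<T]\le e^{rt}\,c(r/d)\,\PP[\tau<T].
\]
\end{lemma}

\begin{proof}
Let $\sigma\ge0$ be the first time at which exactly $r$ vertices of $K$ are missing. We prove the inequality conditionally on $\sigma$. We may assume that $u=t-\sigma$ is positive, as otherwise the left side is zero. By memorylessness, $\tau-\sigma$ has distribution function $(1-e^{-s})^r\le s^r$ and density $r(1-e^{-s})^{r-1}e^{-s}\ge rs^{r-1}e^{-rs}$. So, writing $g(s)=e^{-rs}S(\sigma+s)$, we have
\begin{equation}\label{eq:race}
\PP[\tau\le t<T\mid\sigma]\le e^{rt}u^rg(u),\qquad \PP[\tau<T\mid\sigma]\ge\int_0^\infty rs^{r-1}g(s)\,\mathrm ds.
\end{equation}
The function
\[
\frac{-(\log g)'(s)}{s^{d-1}}=\frac r{s^{d-1}}+\frac{\lambda(\sigma+s)}{(\sigma+s)^{d-1}}\Big(1+\frac\sigma s\Big)^{d-1}
\]
is positive and non-increasing. In other words, $\log g$ is a decreasing convex function of $s^d$. It lies above its tangent at $s=u$, so there is $\mu>0$ with $g(s)\ge g(u)e^{-\mu(s^d-u^d)}$ for all $s>0$. Therefore
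\[
\int_0^\infty rs^{r-1}g(s)\,\mathrm ds\ge g(u)e^{\mu u^d}\int_0^\infty rs^{r-1}e^{-\mu s^d}\,\mathrm ds=u^rg(u)\cdot\frac{\Gamma(r/d+1)}{(\mu u^d)^{r/d}e^{-\mu u^d}}\ge\frac{u^rg(u)}{c(r/d)},
\]
because $z^{r/d}e^{-z}$ is largest at $z=r/d$. Comparing with~\eqref{eq:race} proves the lemma.
\end{proof}

\begin{proposition}\label{multiple}
Let $N_1,\dots,N_q\subseteq U$ with $q\ge1$, and suppose that $a\ge1$, $\ell\ne k-1$ and $0<t\le\log2$. Then $A=U_t$ satisfies~\eqref{eq:target} with probability at most $e^{2t}\cdot3/(4e)$.
\end{proposition}

\begin{proof}
Let $W=N_1\cup\dots\cup N_q$, and let $\mathcal B$ be the family of sets $B\subseteq W$ with $|B\cap N_j|=a$ for all $j$. Its members are non-empty. It is an antichain, since adding a vertex of $W$ to $B$ increases some $|B\cap N_j|$.

For $B\in\mathcal B$, let $\tau_B$ be the last arrival time in $B$, and let $T_B$ be the first arrival time in $W\setminus B$ (infinite if $B=W$). Then $U_s\cap W=B$ precisely when $\tau_B\le s<T_B$. The sets $U_s\cap W$ form a chain, so the events $\{\tau_B<T_B\}$ are disjoint. It is therefore enough to show that, for each $B\in\mathcal B$,
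\[
\PP[U_t\cap W=B\text{ and }U_t\text{ satisfies~\eqref{eq:target}}]\le e^{2t}\cdot\frac3{4e}\cdot\PP[\tau_B<T_B].
\]
As $T_B$ has constant hazard rate, Lemma~\ref{race} applies with $d=1$. If $|B|\ge2$, we take $r=2$ and note that $2/e^2<3/(4e)$.

If $|B|=1$, we take $r=1$, and it remains to gain a factor of $3/4$. In this case $a=1$. Conditionally on $U_t\cap W=B$, the quantity $e(U_t)+k-|U_t|-\ell$ is a multilinear polynomial of degree at most two in the indicators of the vertices of $U\setminus W$. Its constant term is $k-1-\ell\ne0$, so by Lemma~\ref{three-quarters} it vanishes with probability at most $3/4$.
\end{proof}

\section{\texorpdfstring{$\ell$ is near zero}{l is near zero}}\label{sec:zero}

The key to the case $a=0$ is that, in any graph, the time of the first edge satisfies the hazard rate condition of Lemma~\ref{race} with $d=2$.

\begin{lemma}\label{hazard}
Let $h(s)=\PP[U_s\text{ is independent}]$ and $\lambda=-h'/h$. Then $\lambda(s)/s$ is non-increasing.
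\end{lemma}

\begin{proof}
For an independent set $I$, put $w(I)=\PP[U_s=I]$. Let $b(I)$ be the number of vertices with a neighbour in $I$, and let $b_1(I)\le b(I)$ be the number with exactly one. Each missing vertex arrives at rate one, so for any function $\phi$ on subsets of $U$,
\[
\frac{\mathrm d}{\mathrm ds}\EE\,\phi(U_s)=\EE\sum_{v\notin U_s}\big(\phi(U_s\cup\{v\})-\phi(U_s)\big).
\]
Take $\phi$ to be zero on sets spanning an edge, and equal first to $1$, then to $b$, on independent sets. Exactly $b(I)$ of the missing vertices destroy the independence of $I$. Summing over independent sets $I$ and $J$, we get
\[
h'=-\sum_Iw(I)b(I),\qquad h''=\sum_Iw(I)b(I)^2-\sum_J\sum_{v\in J}w(J\setminus\{v\})\big(b(J)-b(J\setminus\{v\})\big).
\]
Here $w(J\setminus\{v\})=w(J)/(e^s-1)$, and $b(J)-b(J\setminus\{v\})$ counts the vertices whose only neighbour in $J$ is $v$. Hence
\begin{equation}\label{eq:second}
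h''=\sum_Iw(I)b(I)^2-\frac1{e^s-1}\sum_Iw(I)b_1(I).
\end{equation}
By Cauchy--Schwarz, the first sum is at least $(h')^2/h$. Since $b_1\le b$ and $e^s-1\ge s$, it follows that $h''\ge(h')^2/h+h'/s$. This says that $\lambda'\le\lambda/s$, or equivalently $(\lambda/s)'\le0$.
\end{proof}

\begin{proposition}\label{zero}
For every $\ell\ge2$ and $t>0$, we have $\PP[e(U_t)=\ell]\le e^{3t}\gamma$.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the family of sets $K\subseteq U$ that induce a graph with $\ell$ edges and no isolated vertices. As $\ell\ge2$, each has at least three vertices. For $K\in\mathcal K$, let $\tau_K$ be the last arrival time in $K$, and let $T_K$ be the first time $s$ at which $e(K\cup U_s)>\ell$ (infinite if there is none). Note that $T_K$ depends only on the arrival times outside $K$.

If $e(U_t)=\ell$, then $\tau_K\le t<T_K$, where $K$ is the set of non-isolated vertices of the graph induced by $U_t$. Also, the events $\{\tau_K<T_K\}$ are disjoint. Indeed, on this event $K$ is the set of non-isolated vertices at the first moment when at least $\ell$ edges are present.

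Fix $K\in\mathcal K$, and suppose that $\nu$ vertices outside $K$ have a neighbour in $K$. Let $F_K$ be the graph induced by the other vertices outside $K$, and let $h,\lambda$ be as in Lemma~\ref{hazard} for $F_K$. Then $\PP[T_K>s]=e^{-\nu s}h(s)$. So $T_K$ has hazard rate $\nu+\lambda(s)$, and $(\nu+\lambda(s))/s$ is non-increasing. Lemma~\ref{race}, with $r=3$ and $d=2$, gives
\[
\PP[e(U_t)=\ell]\le\sum_{K\in\mathcal K}\PP[\tau_K\le t<T_K]\le e^{3t}\gamma\sum_{K\in\mathcal K}\PP[\tau_K<T_K]\le e^{3t}\gamma.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Suppose that $\ind(k,\ell)>\gamma+\eps$ along a sequence of admissible pairs $(k,\ell)$ with $k\to\infty$. Fix an integer $R\ge2$ so large that $t=-\log(1-1/R)$ satisfies $e^{3t}\gamma<\gamma+\eps$. Since $\ind(Rk,k,\ell)\ge\ind(k,\ell)$, there are graphs on $Rk$ vertices with $\PP[e(X)=\ell]>\gamma+\eps$. Apply Proposition~\ref{reduction} to them. Along a subsequence, $A=U_t$ then satisfies~\eqref{eq:target} with probability at least $\gamma+\eps-o(1)$.

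However, this probability is at most $e^{3t}\gamma$. For $a=0$ this follows from Proposition~\ref{zero}, and for $a\ge1$ it follows from Proposition~\ref{multiple}, because $3/(4e)<0.28<\gamma$. This is a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{The original edge-statistics theorem}
The same proof covers the two excluded values of $\ell$. For $\ell=1$, take $r=2$ in the proof of Proposition~\ref{zero}. For $\ell=k-1$, omit the factor $3/4$ in the proof of Proposition~\ref{multiple}. In both cases the constant becomes $c(1)=1/e$, so we also obtain a short proof of the full conjecture from~\cite{AHKT}.

\subsection{Limits of the method}
Since Proposition~\ref{reduction} is qualitative, it does not recover the rates of decay in~\cite[Theorem~1.3]{GK} for $\ell$ far from a multiple of $k$. Also, Lemma~\ref{hazard} relies on edges having two vertices, so our argument does not settle the conjecture on arbitrary set systems posed in~\cite[Section~8.1]{GK}.

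\begin{thebibliography}{99}

\bibitem{AHKT} N.~Alon, D.~Hefetz, M.~Krivelevich, and M.~Tyomkyn. Edge-statistics on large graphs. \emph{Combin. Probab. Comput.}, 29:163--189, 2020.

\bibitem{BM} R.~E. Barlow and A.~W. Marshall. Bounds for distributions with monotone hazard rate, I. \emph{Ann. Math. Statist.}, 35:1234--1257, 1964.

\bibitem{CTV} K.~P. Costello, T.~Tao, and V.~Vu. Random symmetric matrices are almost surely nonsingular. \emph{Duke Math. J.}, 135:395--413, 2006.

\bibitem{E} P.~Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem{FKS} J.~Fox, M.~Kwan, and L.~Sauermann. Combinatorial anti-concentration inequalities, with applications. \emph{Math. Proc. Cambridge Philos. Soc.}, 171:227--248, 2021.

\bibitem{FS} J.~Fox and L.~Sauermann. A completion of the proof of the edge-statistics conjecture. \emph{Adv. Comb.}, Paper No.~4, 2020.

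\bibitem{GK} A.~Grebennikov and M.~Kwan. Edge-statistics beyond $1/e$. arXiv:2510.24691, 2025.

\bibitem{JKMT} V.~Jain, M.~Kwan, D.~Mubayi, and T.~Tran. The edge-statistics conjecture for hypergraphs. arXiv:2505.03954, 2025.

\bibitem{KS} M.~Kwan and L.~Sauermann. Resolution of the quadratic Littlewood--Offord problem. arXiv:2312.13826, 2023.

\bibitem{KST} M.~Kwan, B.~Sudakov, and T.~Tran. Anticoncentration for subgraph statistics. \emph{J. Lond. Math. Soc.}, 99:757--777, 2019.

\bibitem{L} D.~Lubell. A short proof of Sperner's lemma. \emph{J. Combin. Theory}, 1:299, 1966.

\bibitem{MMNT} A.~Martinsson, F.~Mousset, A.~Noever, and M.~Truji\'c. The edge-statistics conjecture for $\ell\ll k^{6/5}$. \emph{Israel J. Math.}, 234:677--690, 2019.

\bibitem{RV} A.~Razborov and E.~Viola. Real advantage. \emph{ACM Trans. Comput. Theory}, 5(4), 2013.

\bibitem{U} R.~Ueltzen. Characterizing graphs with high inducibility. arXiv:2411.17362, 2024.

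\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{optimal}}\label{sec:optimal}

For fixed $\ell$ and large $k$, we have $a=0$ in Proposition~\ref{reduction}. Arguing as in the proof of Theorem~\ref{main}, it therefore suffices to sharpen Proposition~\ref{zero} as follows.

\begin{proposition}
For every $\ell\ge2$ and $t>0$, we have $\PP[e(U_t)=\ell]\le e^{4t}\cdot2/e^2$.
\end{proposition}

\begin{proof}
Keep the notation of the proof of Proposition~\ref{zero}, and write $E_K=\{\tau_K<T_K\}$ and $P_K=\PP[\tau_K\le t<T_K]$. If $|K|\ge4$, then Lemma~\ref{race} with $r=4$ and $d=2$ already gives $P_K\le e^{4t}(2/e^2)\PP[E_K]$.

If $|K|=3$, then $K$ induces a path or a triangle; fix a vertex of degree two in it. Let $D_K$ be the event that this vertex arrives last in $K$, and that the edges present at that moment are those of $K$ together with exactly one more, disjoint from $K$. On $D_K$ the number of edges jumps from $\ell-1$ to $\ell+1$, and just after the jump $K$ is the only three-vertex component. So all the events $E_K$ and $D_K$ are pairwise disjoint, and it is enough to prove that, when $|K|=3$,
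\begin{equation}\label{eq:goal}
\PP[E_K]+\PP[D_K]\ge\frac{e^2}2\,e^{-3t}P_K.
\end{equation}

Let $h_1(s)$ be the probability that exactly one edge of $F_K$ is present at time $s$. Put $g(s)=e^{-(\nu+3)s}h(s)$ and $g_1(s)=e^{-(\nu+3)s}h_1(s)$. As in~\eqref{eq:race},
\begin{equation}\label{eq:three}
e^{-3t}P_K\le t^3g(t),\qquad\PP[E_K]\ge\int_0^\infty3s^2g(s)\,\mathrm ds,\qquad\PP[D_K]\ge\int_0^\infty s^2g_1(s)\,\mathrm ds.
\end{equation}
We now use the notation of Lemma~\ref{hazard} for $F_K$. A set spanning one edge arises in exactly two ways by adding a vertex to an independent set, so $2h_1=(e^s-1)\sum_Iw(I)b_1(I)$. By~\eqref{eq:second}, for every real $\kappa$,
\[
e^{-\kappa s}(e^{\kappa s}h)''=\sum_Iw(I)(b(I)-\kappa)^2-\frac{2h_1}{(e^s-1)^2}\ge-\frac{2h_1}{s^2}.
\]
Let $\psi(x)=e^{3x}g(tx)$ and $\rho(x)=2e^{3x}g_1(tx)/x^2$. Taking $\kappa=3/t-\nu-3$ shows that $\psi''\ge-\rho$, and hence
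\[
\psi(x)\ge\psi(1)+\psi'(1)(x-1)-\int_1^x(x-y)\rho(y)\,\mathrm dy\qquad\text{for all }x>0.
\]
Integrate this against the weight $3x^2e^{-3x}$, which has total mass $2/9$ and centre of mass $1$. We obtain
\begin{equation}\label{eq:kernel}
\int_0^\infty3x^2g(tx)\,\mathrm dx\ge\frac{2e^3}9g(t)-\int_0^\infty\Psi(y)\rho(y)\,\mathrm dy,
\end{equation}
where $\Psi(y)$ is the integral of $3x^2e^{-3x}|x-y|$ over $x>y$ if $y\ge1$, and over $0<x<y$ if $y\le1$. The two definitions agree at the centre of mass $y=1$. Explicitly,
\[
e^{3y}\Psi(y)=\frac{3y^2+4y+2}9\quad(y\ge1),\qquad e^{3y}\Psi(y)=y^4\int_0^13z(1-z)^2e^{3yz}\,\mathrm dz\quad(y\le1).
\]
The last integral increases with $y$, and by the first formula it equals $1$ at $y=1$. Thus $e^{3y}\Psi(y)\le y^4$ for all $y>0$, and so $\Psi(y)\rho(y)\le2y^2g_1(ty)$. Multiplying~\eqref{eq:kernel} by $t^3$ and using~\eqref{eq:three}, we get
\[
\PP[E_K]+2\PP[D_K]\ge\frac{2e^3}9\,e^{-3t}P_K\ge4.4\,e^{-3t}P_K.
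\]
Lemma~\ref{race} also gives $\PP[E_K]\ge e^{-3t}P_K/\gamma\ge3.2\,e^{-3t}P_K$. The average of these two inequalities implies~\eqref{eq:goal}, since $3.8>e^2/2$.
\end{proof}

\end{document}
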